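\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
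\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\title[Singularities and finite Tor-dimension]{Descent of singularities along morphisms of finite Tor-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that rational and Du Bois singularities descend along morphisms of finite Tor-dimension. Under a $\bQ$-Cartier hypothesis, so do klt, $\varepsilon$-lc, canonical, terminal and Cohen--Macaulay log canonical singularities. This extends the deformation theorems of Elkik, Kov\'acs--Schwede, Kawamata and Nakayama from Cartier divisors to subschemes of finite projective dimension. It also shows that faithfully flat images of canonical (resp.\ terminal) singularities are canonical (resp.\ terminal).
\end{abstract}

\maketitle

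\emph{All schemes are separated and of finite type over $\bC$, and varieties are integral.}

\section{Introduction}

A morphism $f\colon Y\to X$ has finite Tor-dimension if $\cO_{Y,y}$ has finite flat dimension over $\cO_{X,f(y)}$ for every $y\in Y$. Flat morphisms and local complete intersection morphisms are of this kind, and so is the inclusion of any closed subscheme whose structure sheaf locally has a finite free resolution. A guiding principle of local algebra, going back to Avramov, Foxby and Halperin \cite{AFH}, is that the target of such a morphism is no more singular than the source. This is well understood for the regular, complete intersection, Gorenstein and Cohen--Macaulay properties. Here we establish the principle for the singularities that occur in birational geometry.

\begin{thm}\label{thm:rational}
Let $f\colon Y\to X$ be a morphism of schemes of finite Tor-dimension. If $Y$ has rational (resp.\ Du Bois) singularities, then so does $X$ in a neighbourhood of $f(Y)$.
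\end{thm}

When $Y$ is a Cartier divisor in $X$, these are the deformation theorems of Elkik \cite{Elk} and of Kov\'acs and Schwede \cite{KS}. When $f$ is faithfully flat, they are contained in the results on pure subrings of Boutot \cite{Bou} and of Godfrey and Murayama \cite{GM}.

Suppose now that $X$ and $Y$ are normal varieties. Since $f$ sends smooth points to smooth points (Lemma \ref{lem:basic}), a Weil divisor on $X$ whose support does not contain $f(Y)$ can be pulled back to $Y_{\reg}$ and then extended to $Y$. We denote this operation by $f^*$. A pair $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. It is $\varepsilon$-lc if every prime divisor over $X$ has log discrepancy at least $\varepsilon$.

\begin{thm}\label{thm:pairs}
Let $(X,\Delta)$ and $(Y,\Gamma)$ be pairs with $Y$ Cohen--Macaulay. Let $f\colon Y\to X$ be a morphism of finite Tor-dimension such that $f(Y)\not\subseteq\Supp\Delta$ and $\Gamma\ge f^*\Delta$. If $(Y,\Gamma)$ is lc (resp.\ klt, resp.\ $\varepsilon$-lc for some $0<\varepsilon\le 1$), then so is $(X,\Delta)$ in a neighbourhood of $f(Y)$.
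\end{thm}

The Cohen--Macaulay assumption is automatic except in the lc case. For a Cartier divisor $Y\subseteq X$, the theorem follows from inversion of adjunction (\cite[Theorem 5.50]{KM}, \cite{Kwk}, \cite[Corollary 1.4.5]{BCHM}). For flat morphisms and $\Delta=\Gamma=0$, the klt case is covered by work of Schoutens \cite{Sch}. In the next statement, the $\bQ$-Gorenstein property of $X$ is part of the conclusion.

\begin{thm}\label{thm:canonical}
Let $f\colon Y\to X$ be a morphism of finite Tor-dimension between normal varieties, and assume that $f^*K_X$ is $\bQ$-Cartier on $Y$. If $Y$ is canonical (resp.\ terminal), then so is $X$ in a neighbourhood of $f(Y)$.
\end{thm}

For canonical $Y$, the assumption on $f^*K_X$ holds if $Y$ is $\bQ$-factorial or Gorenstein, and also if $f$ is flat or a local complete intersection morphism (see \S\ref{ss:flat}). We thus recover the theorems of Kawamata \cite{Kaw} and Nakayama \cite{Nak} that canonical and terminal singularities deform. We also obtain the following result, which fails for pure morphisms, as quotient singularities show.

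\begin{cor}\label{cor:flat}
Let $f\colon Y\to X$ be a faithfully flat morphism of normal varieties. If $Y$ is canonical (resp.\ terminal), then so is $X$.
\end{cor}

Flat descent and deformation usually appear as two separate permanence properties of a class of singularities (see e.g.\ \cite{Mur}), and we know of no earlier result on these classes that applies to an arbitrary morphism of finite Tor-dimension. The difficulty is that a subscheme of finite projective dimension need not be cut out by a regular sequence, so one cannot argue one hypersurface at a time. We use instead the last nonzero module $\Ext^p(\cO_Y,\cO_X)$, which turns the top Ext functor into a tensor product and so makes Nakayama's lemma available. Theorem \ref{thm:rational} follows by combining this with the injectivity theorem of \cite{KS} and a splitting argument in the spirit of \cite{Kov}. The other two theorems rest on a restriction theorem for multiplier ideals (Proposition \ref{prop:restriction}). Earlier results of this type in higher codimension, such as \cite{Tak,Eis}, concern a different situation, in which the ambient variety is smooth or $Y$ is a log canonical centre.

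\section{Proof}

\subsection{Some homological preliminaries}\label{ss:prelim}

The properties in question are open, so it suffices to verify them at $f(y)$ for each closed point $y\in Y$. Locally $f$ factors as a closed immersion $Y\to X\times\bA^n$ followed by the projection, and this immersion again has finite Tor-dimension \cite[Expos\'e III, \S4]{SGA6}. Neither the hypotheses nor the conclusions change if we replace $X$ by $X\times \bA^n$. Until the end of \S\ref{ss:completion} we therefore assume that
\begin{itemize}
\item $X$ is affine, $i\colon Y\to X$ is a closed immersion, and $x\in Y$ is a closed point;
\item $\cO_Y$ has a finite free resolution over $\cO_X$.
\end{itemize}
We put $R=\cO_{X,x}$ and $S=\cO_{Y,x}$, write $T|_Y$ for $i^*T$, and shrink $X$ around $x$ whenever convenient.

We need two theorems of Peskine and Szpiro \cite{PS} (see also \cite[\S9.4]{BH}). Let $M\neq0$ be a finite module of finite projective dimension over a Noetherian local ring containing a field. The \emph{intersection theorem} states that $\dim N\le \pd M+\dim(M\otimes N)$ for every finite module $N$. The \emph{zero divisor theorem} states that a nonzerodivisor on $M$ is a nonzerodivisor on the ring.

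\begin{lem}\label{lem:basic}
In the above situation, the following hold.
\begin{enumerate}
\item $Y_{\reg}\subseteq X_{\reg}$.
\item If $S$ is reduced (resp.\ a domain), then so is $R$.
\item If $S$ is Cohen--Macaulay, then so is $R$, and $\pd_RS=\dim R-\dim S$.
\item Suppose that $X$ and $Y$ are normal varieties and $Y$ is Cohen--Macaulay. Let $T$ be an effective Weil divisor on $X$ whose support contains $x$ but not $Y$. Then $x\in\Supp(T|_Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
At a regular point of $Y$, the residue field has finite projective dimension over the local ring of $Y$, and hence over that of $X$. This gives (1).

Let $S$ be reduced and let $\fq$ be an associated prime of $R$. By the zero divisor theorem and prime avoidance, $\fq$ lies in a minimal prime $\fp$ of the support of $S$. By (1), $R_\fp$ is regular. Thus $R_\fq$ is a field, and $\fq$ is the only minimal prime of $R$ inside $\fp$. This proves (2).

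For (3), the intersection theorem and the Auslander--Buchsbaum formula give
\[
\dim R\le \pd_RS+\dim S=\depth R-\depth S+\dim S=\depth R.
\]

For (4), we may assume that $T$ is prime. Let $c$ be the codimension of $Y$, and let $\xi$ be the generic point of a component of $T\cap Y$ through $x$. By the intersection theorem and (3),
\[
c+\dim\cO_{Y,\xi}-1=\dim\cO_{T,\xi}\le c .
\]
Hence $\xi$ has codimension one in $Y$. Both $Y$ and $X$ are then regular at $\xi$, so $T$ is Cartier there, and the closure of $\xi$ is a component of $T|_Y$.
\end{proof}

\subsection{A descent criterion}

Both cases of Theorem \ref{thm:rational} come from one formal statement. Let $W$ be a dualizing complex of $R$.

\begin{lem}\label{lem:criterion}
Let $u\colon R\to P$ be a morphism in the bounded derived category of finite $R$-modules. Suppose that
\begin{enumerate}
\item the dual map $\RHom_R(P,W)\to W$ is injective on cohomology, and
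\item the induced map $S\to S\otimes^L_RP$ has a left inverse.
\end{enumerate}
Then $u$ is an isomorphism.
\end{lem}

\begin{proof}
Form a triangle $\RHom_R(P,W)\to W\to C$. By duality it is enough to prove that $C=0$. Condition (1) says that $h^j(W)\to h^j(C)$ is surjective for all $j$. By (2), the map
\[
\RHom_R(S,\RHom_R(P,W))=\RHom_R(S\otimes^L_RP,W)\to\RHom_R(S,W)
\]
has a right inverse. Therefore
\begin{equation}\label{eq:zero}
\RHom_R(S,W)\to\RHom_R(S,C)\quad\text{is the zero map.}
\end{equation}

Suppose that $C\ne0$, and let $j$ be the largest integer with $h^j(C)\neq0$. Put $p=\pd_RS$ and $D=\Ext^p_R(S,R)\ne0$. If a complex $M$ has no cohomology above degree $j$, then
\[
h^{p+j}\RHom_R(S,M)=D\otimes_Rh^j(M).
\]
Apply $h^{p+j}\RHom_R(S,-)$ to the composite $\tau_{\le j}W\to W\to C$. We obtain the surjection $D\otimes h^j(W)\to D\otimes h^j(C)$, whose target is nonzero by Nakayama's lemma. But this map vanishes by \eqref{eq:zero}, a contradiction.
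\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Condition (2) of the lemma holds as soon as the quotient map $R\to S$ factors as $R\xrightarrow{u}P\to S$. Indeed, by adjunction $P\to S$ gives a map $S\otimes^L_RP\to S$ in the derived category of $S$, and this map is left inverse to $S\otimes^L_R u$.

Suppose that $Y$ is Du Bois. By Lemma \ref{lem:basic}(2) we may assume that $X$ is reduced. Let $P$ be the stalk at $x$ of the complex $\DB_X$. Condition (1) is the injectivity theorem of Kov\'acs and Schwede \cite[Theorem 3.3]{KS}, which asserts precisely this for every reduced scheme. The required factorization is $\cO_X\to\DB_X\to i_*\DB_Y\simeq i_*\cO_Y$. Hence $X$ is Du Bois at $x$.

Suppose that $Y$ has rational singularities. Then $S$ is a normal domain, so we may assume that $X$ and $Y$ are varieties. Let $\pi\colon X'\to X$ be a resolution that is an isomorphism over $X_\reg$, and let $P$ be the stalk of $R\pi_*\cO_{X'}$. By duality and Grauert--Riemenschneider vanishing, the dual of $P$ is a shift of the stalk of the torsion-free sheaf $\pi_*\omega_{X'}$. Its map to $W$ is generically an isomorphism, so (1) holds. The generic point of $Y$ lies in $X_\reg$, hence there is a resolution $\rho\colon Y'\to Y$ that maps to $X'$. This yields the factorization $\cO_X\to R\pi_*\cO_{X'}\to i_*R\rho_*\cO_{Y'}\simeq i_*\cO_Y$. Thus $X$ has a rational singularity at $x$.
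\end{proof}

\subsection{A restriction theorem}

From now on $X$ and $Y$ are normal varieties and $Y$ is Cohen--Macaulay, of codimension $c$. By Lemma \ref{lem:basic}(3), we may assume that $X$ is Cohen--Macaulay and that $\cO_Y$ has a free resolution of length $c$. Put $D=\Ext^c(\cO_Y,\cO_X)$. Then
\begin{equation}\label{eq:ext}
\Ext^c(\cO_Y,M)=D\otimes M\quad\text{for every $\cO_X$-module $M$.}
\end{equation}
In particular, duality identifies $\omega_Y$ with $D\otimes\omega_X$.

Let $\eta$ be the generic point of $Y$; it is a smooth point of $X$. Fix a rational top form $\theta_X$ that generates $\omega_X$ at $\eta$, and a nonzero rational top form $\theta_Y$ on $Y$. Canonical divisors on all birational models will be those of these two forms. Writing $\delta\otimes\theta_X=\bar\delta\,\theta_Y$ defines a map $\delta\mapsto\bar\delta$ from $D$ to $\bC(Y)$. Its image is a nonzero fractional ideal $\fd$. Along $Y_\reg$ the sheaves $\omega_X$, $\omega_Y$ and $D$ are invertible, so $\fd$ agrees there with $\cO_Y(K_Y-K_X|_Y)$. As $Y$ is normal, it follows that
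\begin{equation}\label{eq:d}
\dv(\delta)+K_Y-K_X|_Y\ge0\quad\text{for all }0\ne\delta\in\fd .
\end{equation}
If $M\subseteq\cO_{X,\eta}$ is an $\cO_X$-submodule, we write $M|_Y$ for its image in $\bC(Y)$.

\begin{lem}\label{lem:trace}
Let $\pi\colon X'\to X$ be a projective resolution that is an isomorphism over $\eta$. Let $L$ be a divisor on $X'$ whose support does not contain $\eta$, and assume that $R^j\pi_*\cO_{X'}(K_{X'}+L)=0$ for $j>0$. Let $\rho\colon Y'\to Y$ be a projective resolution with a morphism $g\colon Y'\to X'$ over $X$. Then
\[
H^0(Y',K_{Y'}+g^*L)\subseteq\fd\cdot H^0(X',K_{X'}+L)|_Y
\]
inside $\bC(Y)$.
\end{lem}

\begin{proof}
Put $M=\pi_*\omega_{X'}(L)$. Twist the trace map $Rg_*\omega_{Y'}\to\omega_{X'}[c]$ by $L$ and apply $R\pi_*$. By the vanishing assumption, the result is a map $i_*R\rho_*\omega_{Y'}(g^*L)\to M[c]$. By adjunction we get $R\rho_*\omega_{Y'}(g^*L)\to i^!M[c]$. In degree zero, and in view of \eqref{eq:ext}, this reads
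\[
\rho_*\omega_{Y'}(g^*L)\longrightarrow\Ext^c(\cO_Y,M)=D\otimes M .
\]
Over $\eta$ the maps $\pi$ and $\rho$ are isomorphisms and $L$ is zero, so at $\eta$ this is our identification of $\omega_Y$ with $D\otimes\omega_X$. Hence the image of $D\otimes M$ in $\omega_{Y,\eta}$ contains $\rho_*\omega_{Y'}(g^*L)$. Dividing by $\theta_Y$ gives the lemma.
\end{proof}

Now let $\Delta$ and $\Gamma$ be as in Theorem \ref{thm:pairs}. We denote log discrepancies with respect to $(X,\Delta)$ and $(Y,\Gamma)$ by $A_X$ and $A_Y$. The $\bQ$-divisor
\[
N=K_Y+\Gamma-(K_X+\Delta)|_Y
\]
is $\bQ$-Cartier. Since $\Gamma\ge\Delta|_Y$, it follows from \eqref{eq:d} that $\dv(\delta)+N\ge 0$ for $0\neq\delta\in\fd$. Pulling back, we find that
\begin{equation}\label{eq:dN}
\ord_F(\fd)\ge-\ord_F(N)\quad\text{for every prime divisor $F$ over $Y$.}
\end{equation}

Let $\fa\subseteq\cO_X$ be an ideal with $\fa|_Y\neq0$, and let $t\ge0$ be rational. Recall that the multiplier ideal $\cJ(X,\Delta,\fa^t)$ consists of the functions $h$ with $\ord_E(h)+A_X(E)>t\ord_E(\fa)$ for all prime divisors $E$ over $X$; see \cite[Chapter 9]{Laz}. We also consider the fractional ideal $\cJ^\sharp(\fa^t)$ of those $s\in\bC(Y)$ for which
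\begin{equation}\label{eq:sharp}
\ord_F(s)+\ord_F(N)+A_Y(F)>t\ord_F(\fa|_Y)
\end{equation}
for all prime divisors $F$ over $Y$. As with multiplier ideals, it is enough to check \eqref{eq:sharp} on one log resolution of the data $\Gamma$, $N$ and $\fa|_Y$.

\begin{prop}\label{prop:restriction}
We have
\[
\fd\cdot\cJ(Y,\Gamma,(\fa|_Y)^t)\subseteq\cJ^\sharp(\fa^t)\subseteq\fd\cdot\cJ(X,\Delta,\fa^t)|_Y .
\]
In particular, for every prime divisor $F$ over $Y$,
\begin{equation}\label{eq:restriction}
\ord_F\big(\cJ(X,\Delta,\fa^t)|_Y\big)\le\ord_F\big(\cJ(Y,\Gamma,(\fa|_Y)^t)\big).
\end{equation}
\end{prop}

\begin{proof}
The first inclusion follows from \eqref{eq:dN}. For the second, take a log resolution $\pi\colon X'\to X$ of $\Supp K_X\cup\Supp\Delta$ and $\fa$ that is an isomorphism over $\eta$. Write $\fa\cO_{X'}=\cO_{X'}(-B)$, and put
\[
\Theta=-\pi^*(K_X+\Delta)-tB,\qquad L=\lceil\Theta\rceil .
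\]
Then $H^0(X',K_{X'}+L)=\cJ(X,\Delta,\fa^t)$. As $\Theta$ is $\pi$-nef with simple normal crossing support, Kawamata--Viehweg vanishing shows that Lemma \ref{lem:trace} applies to $L$. Choose $g\colon Y'\to X'$ as in that lemma. The coefficient of a prime divisor $F\subseteq Y'$ in $K_{Y'}+g^*\Theta$ is
\[
A_Y(F)-1+\ord_F(N)-t\ord_F(\fa|_Y).
\]
If $0\ne s\in\cJ^\sharp(\fa^t)$, all coefficients of $\dv(s)+K_{Y'}+g^*\Theta$ are therefore greater than $-1$. The divisor $\dv(s)+K_{Y'}+g^*L$ is integral and at least as large, so it is effective. The second inclusion now follows from Lemma \ref{lem:trace}. Finally, \eqref{eq:restriction} is obtained by applying $\ord_F$ and cancelling $\ord_F(\fd)$.
\end{proof}

\subsection{The klt and lc cases}

If $Y$ is a point, then $X$ is smooth and $\Delta=0$ near $x$, and there is nothing to prove. Otherwise, fix a prime divisor $F_0$ over $Y$ with centre $\{x\}$. The iteration in the next proof is modelled on Kawakita's proof of inversion of adjunction \cite{Kwk}.

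\begin{lem}\label{lem:kltlc}
If $(Y,\Gamma)$ is klt (resp.\ lc), then $(X,\Delta)$ is klt (resp.\ lc) at $x$.
\end{lem}

\begin{proof}
In the klt case, \eqref{eq:restriction} with $\fa=\cO_X$ and $F=F_0$ shows that $\cJ(X,\Delta)$ does not vanish at $x$, as required.

Let $(Y,\Gamma)$ be lc, and suppose that $(X,\Delta)$ is not lc at $x$. On a log resolution, pick a divisor of negative log discrepancy and a point on it over $x$. A weighted blow-up of this point, with a large weight along the divisor, produces a prime divisor $E$ over $X$ with centre $\{x\}$ and $A_X(E)=-\alpha<0$. By Izumi's theorem \cite{Rees}, there is a constant $C>0$ such that every nonzero $h\in R$ satisfies $\ord_E(h)\le C\max\{r: h\in\fm_x^r\}$. Consequently
\begin{equation}\label{eq:izumi}
\ord_E(\fa)\le C\ord_{F_0}(\fa|_Y)\quad\text{for every ideal }\fa\subseteq\cO_X .
\end{equation}

Choose a nonzero regular function $\varphi$ on $Y$ that vanishes along $Y_\sing\cup\Supp\Gamma$. Fix a rational number $0<\lambda<1$. Since $(Y,\Gamma)$ is lc, we have $A_Y(F)+\lambda\ord_F(\varphi)>0$ for every $F$ over $Y$. Define ideals on $X$ by
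\[
\fa_0=\cO_X,\qquad\fa_{l+1}=\cJ(X,\Delta,\fa_l^{1-\lambda}).
\]
We claim that $\ord_F(\fa_l|_Y)\le\ord_F(\varphi)$ for all $l$ and $F$; in particular $\fa_l|_Y\ne0$. This is clear for $l=0$. If it holds for $l$, then
\[
\ord_F(\varphi)+A_Y(F)>(1-\lambda)\ord_F(\varphi)\ge(1-\lambda)\ord_F(\fa_l|_Y)
\]
for all $F$. So $\varphi\in\cJ(Y,\Gamma,(\fa_l|_Y)^{1-\lambda})$, and \eqref{eq:restriction} gives the claim for $l+1$.

On the other hand $\ord_E(\fa_{l+1})>(1-\lambda)\ord_E(\fa_l)+\alpha$, which implies $\liminf_l\ord_E(\fa_l)\ge\alpha/\lambda$. Together with \eqref{eq:izumi} and the claim, this gives $\alpha/\lambda\le C\ord_{F_0}(\varphi)$. The right-hand side does not depend on $\lambda$, so we reach a contradiction as $\lambda\to0$.
\end{proof}

\subsection{Small discrepancies}

To treat the $\varepsilon$-lc and terminal cases, we transfer individual divisors from $X$ to $Y$. As in the case of a hypersurface \cite[Corollary 1.4.5]{BCHM}, the starting point is that a divisor of log discrepancy at most one can be extracted.

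\begin{prop}\label{prop:small}
Assume that $(X,\Delta)$ is klt. Let $E$ be a prime divisor over $X$ with $A_X(E)\le1$, whose centre $V$ contains $x$ but not $Y$. Then there is a prime divisor $F$ over $Y$ with $A_Y(F)\le A_X(E)$, whose centre contains $x$ and lies in $V\cap Y$.
\end{prop}

\begin{proof}
Put $a=A_X(E)$ and $\fa_r=\{h\in\cO_X:\ord_E(h)\ge r\}$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\bQ$-factorial projective birational model of $X$ on which $E$ is a divisor and no other divisor is exceptional. The crepant pullback of $(X,\Delta)$ to this model is a klt pair, so the model is of Fano type over $X$. Hence $\bigoplus_r\fa_r$ is finitely generated, again by \cite{BCHM}. Choose $m>0$ such that $\fb=\fa_m$ satisfies $\fa_{mr}=\fb^r$ for all $r$.

The ideal $\fb|_Y$ is nonzero and its zero set is $V\cap Y$. Let $Y^+\to Y$ be its normalized blow-up, and write $\fb\cO_{Y^+}=\cO_{Y^+}(-H)$. Let $F$ be a component of $H$ whose image contains $x$. We will show that $A_Y(F)\le a$. Write
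\[
e=\frac{\ord_F(\fb|_Y)}{m}=\frac pq
\]
with $p,q$ coprime positive integers. If $h\in\fa_r$ then $h^m\in\fb^r$, so
\begin{equation}\label{eq:ar}
\ord_F(\fa_r|_Y)\ge\lceil re\rceil .
\end{equation}

Pick $r_0\geq 1$ with $r_0p\equiv1\pmod q$. For integers $j\ge0$, set
\[
r=r_0+mqj,\qquad t_j=\frac{r-1+a}{m}=t_0+qj .
\]
Then $\lceil re\rceil-re=1-1/q$. An element $h$ of $\cJ(X,\Delta,\fb^{t_j})$ satisfies $\ord_E(h)>mt_j-a=r-1$, so it lies in $\fa_r$. By Proposition \ref{prop:restriction}, \eqref{eq:dN} and \eqref{eq:ar}, we deduce that
\begin{equation}\label{eq:lower}
\ord_F(s)\ge\lceil re\rceil-\ord_F(N)\quad\text{for all }s\in\cJ^\sharp(\fb^{t_j}).
\end{equation}

We next produce an element of small order. Let $\sigma\colon Y'\to Y^+$ be a morphism such that $\rho\colon Y'\to Y$ is a log resolution of all the data, and put
\[
\cG=\sigma_*\cO_{Y'}\big(\lceil K_{Y'}-\rho^*((K_X+\Delta)|_Y)-t_0\sigma^*H\rceil\big).
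\]
By the projection formula, $\cJ^\sharp(\fb^{t_j})=H^0(Y^+,\cG(-qjH))$. Since $Y$ is affine and $-H$ is relatively ample, this sheaf is globally generated for $j\gg0$. Choose a section $s$ that generates it at the generic point of $F$. Then $\ord_F(s)$ is the least integer allowed by \eqref{eq:sharp}, and therefore
\[
\ord_F(s)\le(r-1+a)e-\ord_F(N)-A_Y(F)+1 .
\]
Comparing this with \eqref{eq:lower}, and using $p\ge1$ and $0<a\le1$, we get
\[
A_Y(F)\le1-(1-a)e-(\lceil re\rceil-re)=\frac{1-(1-a)p}{q}\le\frac aq\le a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The lc and klt cases are Lemma \ref{lem:kltlc}. Suppose that $(Y,\Gamma)$ is $\varepsilon$-lc. It is then klt, so we may assume that $(X,\Delta)$ is klt. Let $E$ be a prime divisor over $X$ whose centre contains $x$, and suppose that $A_X(E)<\varepsilon\le1$. The centre of $E$ lies in $X_\sing\cup\Supp\Delta$, which does not contain $Y$. Proposition \ref{prop:small} now provides a divisor $F$ over $Y$ with $A_Y(F)<\varepsilon$, a contradiction.
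\end{proof}

\subsection{The canonical and terminal cases}\label{ss:completion}

Here we do not know in advance that $K_X$ is $\bQ$-Cartier. Following the strategy of \cite{Kaw}, we look for a pluricanonical form that is regular on a resolution of $X$ and restricts to a generator along $Y$. We find it on the relative canonical model.

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
As $Y$ is canonical, it is Cohen--Macaulay, so Lemma \ref{lem:trace} is available. By assumption $G=K_X|_Y$ is $\bQ$-Cartier. Let $\mu\colon X^c\to X$ be the canonical model over $X$ of a resolution of $X$ \cite[Theorem 1.2]{BCHM}. Thus $X^c$ has canonical singularities, $K_{X^c}$ is $\mu$-ample, and $\mu$ is an isomorphism over $X_\reg$. Let $\nu\colon Y^c\to Y$ be the normalization of the strict transform of $Y$, and let $H$ be the pullback of $K_{X^c}$ to $Y^c$. Then $H$ is $\nu$-ample and $\nu_*H=G$.

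We first show that $\nu$ is an isomorphism. Let $X'\to X^c$ be a projective resolution that is an isomorphism over $\eta$, and let $\sigma\colon Y'\to Y^c$ be a projective resolution that maps to $X'$. For $m>0$ sufficiently divisible, the pullback $L$ of $mK_{X^c}$ to $X'$ is Cartier and nef over $X$. So it satisfies the vanishing hypothesis of Lemma \ref{lem:trace}. Since $X^c$ is canonical, the lemma gives
\begin{equation}\label{eq:can}
H^0\big(Y^c,\sigma_*\cO_{Y'}(K_{Y'})\otimes\cO_{Y^c}(mH)\big)\subseteq\fd\cdot H^0(X^c,(m+1)K_{X^c})|_Y .
\end{equation}
Take $m$ so large that the sheaf on the left is globally generated. Let $F$ be a prime divisor on $Y^c$, and use a subscript $F$ for coefficients along $F$. The left side of \eqref{eq:can} contains an element of order $-(K_{Y^c}+mH)_F$. Elements of $H^0(X^c,(m+1)K_{X^c})|_Y$ have order at least $-(m+1)H_F$. By \eqref{eq:d}, elements of $\fd$ have order at least $-(\nu^*(K_Y-G))_F$. Comparing orders for every $F$, we obtain
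\[
H-\nu^*G\ge K_{Y^c}-\nu^*K_Y\ge0,
\]
where the last inequality holds because $Y$ is canonical. But $H-\nu^*G$ is $\nu$-exceptional and $\nu$-ample. By the negativity lemma \cite[Lemma 3.39]{KM} it is zero, and so $\nu$ is an isomorphism.

We may thus regard $Y$ as mapping to $X^c$, with $K_{X^c}$ pulling back to $G$. For $m$ sufficiently divisible, choose $u\in H^0(X^c,mK_{X^c})$ that does not vanish at the image of $x$. The effective Weil divisor $T=\dv(u)+mK_X$ on $X$ does not contain $Y$, and $T|_Y=\dv(u|_Y)+mG$ does not pass through $x$. By Lemma \ref{lem:basic}(4), neither does $T$. After shrinking $X$ we have $mK_X=-\dv(u)$, so $K_X$ is $\bQ$-Cartier. Moreover
\[
m(K_{X^c}-\mu^*K_X)=mK_{X^c}+\dv(u)
\]
is effective, $\mu$-exceptional and $\mu$-ample. By the negativity lemma $\mu$ is an isomorphism, and hence $X$ is canonical.

Finally, suppose that $Y$ is terminal but $X$ is not terminal at $x$. Then some exceptional divisor $E$ over $X$ has log discrepancy $1$ and centre containing $x$. This centre lies in $X_\sing$, so it does not contain $Y$. Apply Proposition \ref{prop:small} with $\Delta=\Gamma=0$. We get a divisor $F$ over $Y$ with $A_Y(F)\le1$ whose centre lies in $X_\sing\cap Y\subseteq Y_\sing$. Such an $F$ is exceptional over $Y$, a contradiction.
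\end{proof}

\subsection{The $\bQ$-Cartier hypothesis}\label{ss:flat}

It remains to check the cases listed after Theorem \ref{thm:canonical}. There is nothing to do if $Y$ is $\bQ$-factorial. If $Y$ is Gorenstein, then $\omega_Y=D\otimes\omega_X$ forces $\omega_X$ to be generated by one element at $x$, so $K_X$ is Cartier there. If $f$ is a local complete intersection morphism, then the immersion of \S\ref{ss:prelim} is regular. In that case $D$ is invertible on $Y$, and $K_X|_Y$ differs from $K_Y$ by a Cartier divisor. The flat case is the following lemma.

\begin{lem}\label{lem:flat}
Let $f\colon Y\to X$ be a flat morphism of normal varieties. If $Y$ is Cohen--Macaulay and $K_Y$ is $\bQ$-Cartier, then $K_X$ is $\bQ$-Cartier along $f(Y)$.
\end{lem}

\begin{proof}
Let $x\in f(Y)$ be a closed point; we may assume that $Y$ is affine. Intersect $Y$ with $\dim Y-\dim X$ general hyperplanes. By Bertini's theorem and adjunction, the intersection is normal with $\bQ$-Cartier canonical divisor. The hyperplanes cut the Cohen--Macaulay fibre $f^{-1}(x)$ in a nonempty finite scheme, so the intersection is flat and quasi-finite over $X$ at its points above $x$. The assertion is \'etale local on $X$. Passing to an \'etale neighbourhood of $x$ and to an open subset of the intersection, we may therefore assume that $f$ is finite and flat, say of degree $d$.

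Let $\cE=f_*\cO_Y$, a vector bundle. Duality gives $f_*\omega_Y\cong\cE^\vee\otimes\omega_X$. For a Weil divisor $B$ on $Y$, the determinant of $f_*\cO_Y(B)$ has class $\det\cE+f_*B$. Hence
\[
dK_X\sim f_*K_Y+2\det\cE .
\]
Locally over $X$, a multiple of $K_Y$ is the divisor of a rational function, and its pushforward is the divisor of the norm of that function. So $f_*K_Y$ is $\bQ$-Cartier, and therefore $K_X$ is $\bQ$-Cartier.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Canonical singularities are Cohen--Macaulay, so $K_X$ is $\bQ$-Cartier by Lemma \ref{lem:flat}. Now apply Theorem \ref{thm:canonical}.
\end{proof}

\subsection{Remarks and open questions}

Finite Tor-dimension is essential in all of our results: the cone over a smooth plane quartic is neither Du Bois nor lc, yet it contains lines through its vertex. In Theorem \ref{thm:pairs} one cannot drop the assumption that $K_X+\Delta$ is $\bQ$-Cartier, even when $Y$ is a Cartier divisor. Indeed, Singh \cite{Sin} constructs threefolds that have a hypersurface section of $F$-regular type, hence klt, but that are not themselves of $F$-regular type, and hence admit no klt boundary.

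We have not been able to remove two other hypotheses.

\begin{que}
Does the lc case of Theorem \ref{thm:pairs} hold when $Y$ is not Cohen--Macaulay?
\end{que}

The answer is yes if $\Delta=0$ and $K_X$ is Cartier. This follows from Theorem \ref{thm:rational}, because lc singularities are Du Bois \cite{KK}, and normal Du Bois singularities with Cartier canonical divisor are lc \cite{GK}. Our argument for general pairs uses \eqref{eq:ext}, which requires the projective dimension of $\cO_Y$ to equal the codimension of $Y$.

\begin{que}
Let $f\colon Y\to X$ be a morphism of finite Tor-dimension between normal varieties, with $Y$ canonical. Is $f^*K_X$ always $\bQ$-Cartier?
\end{que}

By Theorem \ref{thm:canonical}, a positive answer would mean that canonical and terminal singularities descend along every morphism of finite Tor-dimension.

\end{document}
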